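\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\calW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The Competition Complexity of Online Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many additional buyers does an online seller need in order to compete with a prophet when buyers want bundles? We study this question for general online packing. There are any number of items, each with supply at least $k$, and buyers have arbitrary values for bundles of at most $d$ items. The seller sees $(1+\delta)n$ independent buyers, and the prophet sees $n$. For every fixed $d\ge2$ we determine the order of the optimal worst-case relative loss: it is $\Theta(\min\{1/\sqrt k,\,1/(\delta k)\})$. Thus $1\%$ more buyers reduce the classical $1/\sqrt k$ loss to order $1/k$ in every such problem, with no assumption on the distribution. For growing $d$, the term $1/(\delta k)$ becomes $\sqrt d/(\delta k)$, up to a factor $O(\sqrt{\ln k})$. The guarantees hold against the fluid relaxation and for non-identical buyers. Two features of the single-item problem disappear once $d=2$: no constant amount of competition makes the loss exponentially small, and static prices lose $\Omega(1/\sqrt k)$ however many buyers arrive. The proofs bring tools from discrepancy theory to the dynamic program.
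\end{abstract}

\section{Introduction}

Bulow and Klemperer~\cite{BK} showed that recruiting one more bidder can be worth more than optimizing the auction. Competition complexity measures this trade-off. In prophet inequalities, it is the number of arrivals that an online decision-maker needs in order to earn a $1-\varepsilon$ fraction of what a prophet earns from $n$ arrivals~\cite{BCDV,BCDEFV}.

Cruz-Ossa, Perez-Salazar and Verdugo~\cite{CPV} recently determined this quantity for a single price and $k$ units of one item. Without competition, the best price loses a fraction of about $1/\sqrt{2\pi k}$ of the prophet's value. With any constant fraction of additional buyers, it loses only $\exp(-\Theta(k))$. The reason is that a price which slightly oversubscribes the item almost surely sells out, and selling out does no harm when there is one item.

This reasoning fails when buyers want bundles, such as itineraries of several flights or stays of several nights. An item that sells out early strands the remaining units of its complements. Stocks that fluctuate by $\sqrt k$ must then be depleted in step, and oversubscription alone does not achieve that. The general guarantee for such problems is $1-O(\sqrt{\ln(2d)/k})$ for bundles of size $d$~\cite{KRTV}. Smaller losses are known under assumptions on the distribution, such as nondegeneracy or a fixed finite set of types. This leads to our question: \emph{can competition replace these assumptions, and how much of it is needed?}

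\paragraph{Our contribution.} Let $L_{k,d}(\beta)$ be the worst-case relative loss of the optimal online algorithm that sees $\beta$ times as many buyers as the prophet. We prove that, for $2\le d\le k$ and $0<\delta\le1$,
\begin{equation}\label{eq:main}
c\cdot\min\Big\{\frac{\sqrt d}{\delta k},\frac1{\sqrt k}\Big\}\ \le\ L_{k,d}(1+\delta)\ \le\ \frac{120\,\Lambda}{\delta k},
\qquad \Lambda=\min\{d,\sqrt{d\ln k}\},
\end{equation}
where $c>0$ is an absolute constant. Neither bound involves the number of items. For fixed $d$, a loss $\varepsilon$ between the orders $1/k$ and $1/\sqrt k$ therefore takes exactly $\Theta(n/(\varepsilon k))$ additional buyers.

The upper bound holds against the fluid relaxation. For a fixed network with bounded values and supplies of order $k$, it gives regret $O(1/\delta)$, uniformly over all distributions and horizons. It also holds for non-identical buyers in any fixed order or in random order, when each buyer has a duplicate with probability $\delta$. This includes the block and prophet secretary models with two copies, which~\cite{CPV} proposes for study. The optimal online algorithm is a posted-price mechanism: it charges for each bundle the resulting drop in continuation value. We also give an explicit algorithm, with loss $O(\sqrt d\ln k/(\delta k))$, that makes one vector update per buyer.

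Finally, we show that static prices gain nothing in order of magnitude from competition. With one item, competition is a substitute for dynamic pricing. With complements, the seller needs both to beat $1/\sqrt k$; see Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{l|cc}
\hline
 & $n$ buyers & $1.01\,n$ buyers\\
\hline
One item, static price~\cite{CPV} & $\Theta(1/\sqrt k)$ & $\exp(-\Theta(k))$\\
Bundles, static prices & $\Omega(1/\sqrt k)$ & $\Omega(1/\sqrt k)$\\
Bundles, optimal online algorithm & $\Theta(1/\sqrt k)$ & $\Theta(1/k)$\\
\hline
\end{tabular}
\caption{Worst-case relative loss against a prophet with $n$ buyers, for fixed $d\ge2$.}\label{tab}
\end{table}

\subsection{Problem Formulation}

There are $J$ items with supplies $\kk=(k_1,\dots,k_J)$, where $k_i\ge k$ for an integer $k\ge2$. A \emph{bundle} is a vector $a\in[0,1]^J$ with at most $d$ nonzero entries. A buyer is a menu of options $(v,a)$, each consisting of a value $v\ge0$ and a bundle $a$. Every menu contains the null option $(0,0)$. Menus are drawn independently from a known distribution $F$. We assume that they have bounded length and that the largest value on a menu has finite mean. An allocation chooses one option per buyer, and it is feasible if the chosen bundles sum to at most $\kk$. This covers network revenue management and combinatorial auctions with arbitrary valuations over sets of at most $d$ items. The multiple-selection problem of~\cite{CPV} has $J=d=1$.

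For an instance $I=(\kk,F)$, let $\OPT_n(I)$ be the expected value of the best feasible allocation to $n$ buyers. Let $\DP_m(I)$ be the best expected value of an algorithm that sees $m$ buyers one at a time and decides irrevocably on each. Define
\[
L_{k,d}(\beta)=\limsup_{n\to\infty}\ \sup_I\Big(1-\frac{\DP_{\lceil\beta n\rceil}(I)}{\OPT_n(I)}\Big),
\qquad
\beta_{k,d}(\varepsilon)=\inf\{\beta\ge1:L_{k,d}(\beta)\le\varepsilon\},
\]
where $I$ ranges over instances with $\OPT_n(I)>0$ and any number of items. We call $\beta_{k,d}(\varepsilon)$ the \emph{$(1-\varepsilon)$-competition complexity}. Our upper bounds hold for every finite $n$.

\subsection{Technical Overview of Our Results}

With $1+\delta$ times more buyers, the seller can follow the prophet's plan while turning away a fraction of about $\delta$ of the buyers whom the plan would serve. We use this freedom to keep all stocks close to schedule at once. The difficulty is that values are arbitrary, so the corrections must not systematically exclude any type of buyer.

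The value function of the dynamic program is not concave, since bundles are indivisible. In Section~\ref{sec:relax} we replace the Bellman operator by a smaller operator that preserves concavity. In Section~\ref{sec:upper} we average the resulting functions over a random vector of spare stock. This vector is nonnegative, has mean $O(\Lambda/\delta)$ in each coordinate, and its law changes little when a bundle is added to it. We show that the average grows by the planned value at every step, up to a negligible error. Jensen's inequality then removes the randomness (Theorem~\ref{thm:upper}). Section~\ref{sec:explicit} gives the explicit algorithm (Theorem~\ref{thm:explicit}).

Section~\ref{sec:lower} proves the lower bounds. A Hadamard matrix combines about $d$ copies of a two-item problem in such a way that their losses add up to $\sqrt d$ times the loss of one copy. This completes~\eqref{eq:main} (Theorem~\ref{thm:main}). The bound for static prices is Theorem~\ref{thm:static}.

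\subsection{Related Work}

The competition complexity of prophet inequalities was introduced in~\cite{BCDV} and extended to non-identical buyers in~\cite{BCDEFV} and to $k$ units in~\cite{CPV}. Without competition, guarantees for large supplies appear in~\cite{Alaei,CDHW,DJSW,KRTV}. Huang~\cite{Huang} studies how many prices per item are needed, and~\cite{MMZ} treats bundles through contention resolution. In revenue management, bounded regret is known under nondegeneracy~\cite{JK}, and against the prophet for a fixed finite set of types~\cite{AG,BW,VB}. The constants in these results depend on the distribution. We know of no earlier bound that uses competition to beat $1/\sqrt k$ for general packing.

We borrow several ideas from other areas. The operator of Section~\ref{sec:relax} is a version, for functions, of Banaszczyk's transform of convex bodies~\cite{Ban}. Guo, Fang and Lu~\cite{GFL} combined that transform with a nearly shift-invariant density in their proof of the Koml\'os conjecture, which is an offline statement. Reducing discrepancy by rejecting samples was studied in~\cite{DFGR}. Closest in spirit is the work of Smirnov and Vershynin~\cite{SV}, who keep a symmetric random walk in a cube by discarding a small fraction of its steps. Our steps are not symmetric, and discarding a $\delta$ fraction of the planned value would cost far more than~\eqref{eq:main} allows. Lemma~\ref{lem:noise} is a one-sided form of the differential privacy guarantee for additive noise~\cite{DR}. The algorithm of Section~\ref{sec:explicit} adapts the self-balancing walk of Alweiss, Liu and Sawhney~\cite{ALS}. Hadamard matrices are the classical source of discrepancy lower bounds~\cite{Spe}.

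\section{A Concave Relaxation of the Dynamic Program}\label{sec:relax}

Fix $\delta\in(0,1]$ and let $\gamma=1/(1+\delta)$. An \emph{offer system} is a family of independent random options $(V_t,A_t)$, $t\in[m]$, with known laws and finite means, such that
\begin{equation}\label{eq:offers}
\gamma\sum_t\EE[A_t]\le\kk.
\end{equation}
Its \emph{target} is $\Phi=\gamma\sum_t\EE[V_t]$. Each offer is accepted or rejected on arrival. The arrival order may be fixed or random. It is independent of the offers, its law is known, and the index $t$ is revealed on arrival. The following reduction is standard; see, e.g.,~\cite{Alaei}.

\begin{proposition}\label{prop:offers}
From $m\ge(1+\delta)n$ i.i.d.\ buyers, the seller can generate online an offer system with target $\OPT_n(I)$. The same holds for a prophet facing $n$ independent non-identical buyers, if the seller sees one independent copy of each buyer and a second one with probability $\delta$.
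\end{proposition}
\begin{proof}
In the i.i.d.\ case, place the arriving buyer at a uniformly random position among $n-1$ simulated buyers. Let $(V,A)$ be her option in the optimal allocation. Then $n\EE[A]\le\kk$ and $n\EE[V]=\OPT_n(I)$. Keep this offer with probability $n/(\gamma m)\le1$, and replace it by the null option otherwise. In the non-identical case, place a copy of buyer $j$ in position $j$ and simulate the others. An absent copy makes the null offer. Each buyer has $1/\gamma$ copies in expectation, which gives~\eqref{eq:offers} and the target.
\end{proof}

The proof uses only that the prophet respects the supplies in expectation. It therefore applies to any solution of the fluid relaxation, which imposes just that constraint.

\paragraph{The relaxation.} Let $\calW$ be the class of bounded, Borel, concave and coordinatewise nondecreasing functions on $\RR_+^J$. We extend them by $-\infty$ outside $\RR^J_+$. For $W\in\calW$, an option $(v,a)$ and $y\in\RR_+^J$, let
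\[
f_y(s)=W(y-sa)+sv,\qquad
W^{v,a}(y)=\sup_{s\in[0,2]}\min\{f_y(s-1),f_y(s)\}.
\]
Here $f_y(0)$ is the value of rejecting and $f_y(1)$ is the value of accepting.

\begin{proposition}\label{prop:transform}
For every $W\in\calW$ and every option $(v,a)$, the following hold.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $W(y)-v\le W^{v,a}(y)\le\max\{W(y),\,v+W(y-a)\}$ for all $y\in\RR_+^J$.
\item $W^{v,a}\in\calW$.
\end{enumerate}
\end{proposition}
\begin{proof}
The choice $s=0$ and the monotonicity of $W$ give the lower bound. For $s\in[0,2]$, the interval $[s-1,s]$ contains $0$ or $1$. The concave function $f_y$ is at least $\min\{f_y(s-1),f_y(s)\}$ throughout this interval, which gives the upper bound.

The map $(y,s)\mapsto f_y(s)$ is jointly concave and is nondecreasing in $y$. Both properties survive taking the minimum of two such maps and then the supremum over $s$. Boundedness follows from (a). By concavity in $s$, the supremum may be restricted to rational $s$, so $W^{v,a}(y)$ is jointly Borel in $(v,a,y)$.
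\end{proof}

Let $\mu_t=\gamma\EE[A_t]$ be the stock scheduled for offer $t$. A \emph{history} $h$ is the sequence of indices that have arrived, and $ht$ denotes $h$ followed by $t$. Set $W_h=0$ on $\RR^J_+$ if all indices have arrived, and otherwise
\begin{equation}\label{eq:rec}
W_h(y)=\EE\big[W_{ht}^{V_t,A_t}(y+\mu_t)\big].
\end{equation}
The expectation is over the next index $t$ given $h$, and over its offer. By Proposition~\ref{prop:transform}, every $W_h$ belongs to $\calW$.

\begin{proposition}\label{prop:policy}
Some feasible online algorithm earns at least $W_\emptyset(\kk-\sum_t\mu_t)$ in expectation.
\end{proposition}
\begin{proof}
After history $h$, let $y$ be the remaining stock minus $\sum_{t\notin h}\mu_t$. Initially $y\ge0$, by~\eqref{eq:offers}. When $t$ arrives, accept if and only if
\[
V_t+W_{ht}(y+\mu_t-A_t)\ge W_{ht}(y+\mu_t).
\]
Since $W_{ht}=-\infty$ outside $\RR^J_+$, this keeps $y\ge0$, so the algorithm is feasible. By~\eqref{eq:rec} and Proposition~\ref{prop:transform}(a), the value collected so far plus $W_h(y)$ is a submartingale. At the end, $W_h(y)=0$.
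\end{proof}

\section{Bounding the Relaxation via Smoothing}\label{sec:upper}

This section proves our main guarantee. Recall that $\Lambda=\min\{d,\sqrt{d\ln k}\}$.

\begin{theorem}\label{thm:upper}
For every offer system, some feasible online algorithm has expected value at least
\[
\Big(1-\frac{120\,\Lambda}{\delta k}\Big)\Phi.
\]
In particular, $\DP_m(I)\ge(1-120\Lambda/(\delta k))\OPT_n(I)$ for every instance $I$ and all $m\ge(1+\delta)n$.
\end{theorem}

We first bound the operator from below by the surplus of an offer over its marginal cost. Fix $W\in\calW$ and $(v,a)$, and let $\partial_aW$ be the right derivative of $W$ in direction $a$. Define
\[
\psi(y)=\psi_{v,a}(y)=\big(v-\partial_aW(y)\big)_+\quad\text{for }y\in(0,\infty)^J,
\]
and $\psi(y)=0$ elsewhere in $\RR^J$. Monotonicity of $W$ gives $0\le\psi\le v$. Concavity shows that $s\mapsto\psi(y+sa)$ is nondecreasing.

\begin{proposition}\label{prop:pointwise}
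For every $y\in(0,\infty)^J$, we have $W^{v,a}(y)\ge W(y)+2\psi(y-2a)-\psi(y+a)$.
\end{proposition}
\begin{proof}
Suppose that $\psi(y-2a)=0$, and take $s=0$. We have $f_y(0)=W(y)$, and by concavity
\[
f_y(-1)=W(y+a)-v\ge W(y)+\partial_aW(y+a)-v\ge W(y)-\psi(y+a).
\]
This proves the claim in this case.

Now suppose that $\psi(y-2a)>0$. Then $y-2a\in(0,\infty)^J$, and the slope of $W$ in direction $a$ is at most $v-\psi(y-2a)$ between $y-2a$ and $y$. Hence $f_y(1)$ and $f_y(2)$ are both at least $W(y)+\psi(y-2a)$. Take $s=2$ and use $\psi(y-2a)\le\psi(y+a)$.
\end{proof}

The right-hand side would be $W(y)+\psi(y)$ if shifts by $a$ had no effect. The next lemma provides a random state under which they have little effect. Its proof is in Section~\ref{sec:noise}.

\begin{lemma}\label{lem:noise}
Let $\eta=\delta/8$. There are a number $w\le96\Lambda/\delta$ and a random vector $Z\in(0,\infty)^J$ with a density and with $\EE[Z]=w\one$ such that
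\[
\EE[g(Z+b)]\le e^{\eta}\,\EE[g(Z)]+2/k
\]
for every Borel $g:\RR^J\to[0,1]$ and every $b\in[0,2]^J$ with at most $d$ nonzero entries.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $120\Lambda/\delta<k$. Replace each offer by the null option independently with probability $w/k$. From now on, $(V_t,A_t)$, $\mu_t$ and $W_h$ refer to the modified offers. These satisfy
\begin{equation}\label{eq:slack}
\kk-\sum_t\mu_t\ge w\one,\qquad \gamma\sum_t\EE[V_t]=(1-w/k)\Phi.
\end{equation}
Let $Z$ be independent of everything else. We claim that for every $W\in\calW$ and every $t$,
\begin{equation}\label{eq:step}
\EE\big[W^{V_t,A_t}(Z+\mu_t)\big]\ge\EE[W(Z)]+(\gamma-6/k)\,\EE[V_t].
\end{equation}

Write $Y=Z+\mu_t$. Since $Y$ has a density, $W$ is almost surely differentiable at $Y$. Concavity gives $W(Y)\ge W(Z)+\langle\nabla W(Y),\mu_t\rangle$. As $\mu_t=\gamma\EE[A_t]$ and $\partial_aW(Y)\ge v-\psi_{v,a}(Y)$, we obtain
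\begin{equation}\label{eq:release}
\EE[W(Y)]\ge\EE[W(Z)]+\gamma\EE[V_t]-\gamma\EE[\psi_{V_t,A_t}(Y)].
\end{equation}

Next fix an option $(v,a)$ with $v>0$. Apply Lemma~\ref{lem:noise} with $b=a$ and $g(z)=\psi(z+\mu_t)/v$, and again with $b=2a$ and $g(z)=\psi(z+\mu_t-2a)/v$. This yields
\[
\EE[\psi(Y+a)]\le e^\eta\EE[\psi(Y)]+2v/k,\qquad
\EE[\psi(Y-2a)]\ge e^{-\eta}\EE[\psi(Y)]-2v/k.
\]
Both inequalities are trivial for $v=0$. Moreover, $2e^{-\eta}-e^\eta\ge1-4\eta=1-\delta/2\ge\gamma$. Proposition~\ref{prop:pointwise} now gives
\begin{equation}\label{eq:accept}
\EE[W^{v,a}(Y)]\ge\EE[W(Y)]+\gamma\EE[\psi_{v,a}(Y)]-6v/k.
\end{equation}
Average~\eqref{eq:accept} over the law of $(V_t,A_t)$ and add~\eqref{eq:release}. The terms with $\psi$ cancel, which proves~\eqref{eq:step}.

By~\eqref{eq:rec}, \eqref{eq:step} and backward induction, $\EE[W_h(Z)]\ge(\gamma-6/k)\sum_{t\notin h}\EE[V_t]$ for every history $h$. Using~\eqref{eq:slack}, monotonicity, Jensen's inequality and $\gamma\ge1/2$, we get
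\[
W_\emptyset\Big(\kk-\sum_t\mu_t\Big)\ge W_\emptyset(\EE[Z])\ge\EE[W_\emptyset(Z)]\ge\Big(1-\frac{12}k\Big)\Big(1-\frac wk\Big)\Phi.
\]
Since $\Lambda\ge\sqrt{\ln2}$, we have $12+w\le120\Lambda/\delta$. Propositions~\ref{prop:policy} and~\ref{prop:offers} complete the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:noise}}\label{sec:noise}

Let $\sigma=\min\{2d,4\sqrt{d\ln k}\}/\eta$. Let $Z_i=\sigma G_i$, where the $G_i$ are independent with density $x^2e^{-x}/2$ on $(0,\infty)$. Then $w=3\sigma\le96\Lambda/\delta$. The density $\pi$ of $Z$ satisfies, for $z\in(0,\infty)^J$,
\[
\frac{\pi(z-b)}{\pi(z)}=\prod_i\Big(1-\frac{b_i}{z_i}\Big)_+^2e^{b_i/\sigma}\le\exp\Big(\sum_ib_i\Big(\frac1\sigma-\frac2{z_i}\Big)\Big).
\]
Put $X_i=1-2/G_i$ and $S=\sum_ib_iX_i/\sigma$. It follows that
\[
\EE[g(Z+b)]\le\EE[g(Z)e^S]\le e^\eta\EE[g(Z)]+\EE[e^S\,;\,S>\eta].
\]
If $\sigma=2d/\eta$, then $X_i\le1$ gives $S\le\eta$, and the last term vanishes.

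Otherwise $\sigma=4\sqrt{d\ln k}/\eta$. From $\EE[1/G_i]=\EE[1/G_i^2]=1/2$ we get $\EE[X_i]=0$ and $\EE[X_i^2]=1$. Hence $\EE[e^{\theta X_i}]\le e^{\theta^2}$ for all $\theta\ge0$. Indeed, for $\theta\le1$ this follows from $e^x\le1+x+x^2$ on $x\le1$, and for $\theta\ge1$ it follows from $X_i\le1$. Take $\theta=2\ln k/\eta\ge1$. Since $\|b\|_2^2\le4d$,
\[
\EE[e^S\,;\,S>\eta]\le e^{-(\theta-1)\eta}\,\EE[e^{\theta S}]\le\exp\Big(\eta-\theta\eta+\frac{4d\theta^2}{\sigma^2}\Big)=\frac{e^\eta}k\le\frac2k.\tag*{$\square$}
\]

\section{An Explicit Algorithm}\label{sec:explicit}

The algorithm behind Theorem~\ref{thm:upper} evaluates functions of $J$ variables, and we do not claim that it is efficient. At the cost of a logarithmic factor, a linear feedback rule suffices. It ignores values, does not know the order, and needs only the vector $\EE[A_t]$ when offer $t$ arrives.

\begin{theorem}\label{thm:explicit}
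For every offer system and every order fixed in advance, the algorithm below is feasible and satisfies, for every $t$,
\[
\PP[\,t\text{ is accepted}\mid V_t,A_t\,]\ge\Big(1-\frac{80\sqrt d\,\ln k}{\delta k}\Big)\gamma.
\]
\end{theorem}

We may assume that the right-hand side is positive; in particular, $d\le k^2$. Set
\[
\rho=160\,d\ln k/\delta^2,\qquad u=\sqrt{32\rho\ln k},\qquad w=u+2\le75\sqrt d\ln k/\delta.
\]
First replace each offer by the null option independently with probability $w/k$. The modified offers satisfy $\gamma\sum_t\EE[A_t]\le(1-w/k)\kk$. Index them in order of arrival and let $y_0=0$. At step $t$, let
\[
q_t=\gamma-\langle A_t,y_{t-1}\rangle/\rho,
\]
and let $\bar q_t$ be the point of $[0,1]$ nearest to $q_t$. Draw $\chi_t\sim\mathrm{Bernoulli}(\bar q_t)$, and accept if $\chi_t=1$ and $A_t$ fits in the remaining stock. In all cases, update
\begin{equation}\label{eq:update}
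y_t=y_{t-1}+(\chi_t+q_t-\bar q_t)A_t-\gamma\EE[A_t].
\end{equation}

\begin{proposition}\label{prop:mgf}
For all $t$, we have $\EE[y_t]=0$, and $\EE[e^{\langle\theta,y_t\rangle}]\le e^{2\rho\|\theta\|_2^2}$ whenever $\|\theta\|_2\le1/(2\sqrt d)$.
\end{proposition}
\begin{proof}
The update can be written as
\[
y_t=(\mathrm{Id}-A_tA_t^\top/\rho)\,y_{t-1}+(\chi_t-\bar q_t)A_t+\gamma(A_t-\EE[A_t]).
\]
Since $A_t$ is independent of $y_{t-1}$, the first claim follows by induction.

For the second, condition on $A_t$ and put $x=\langle A_t,\theta\rangle$, so that $|x|\le1/2$. As $\|A_t\|_2^2\le d\le\rho$, the vector $\theta'=\theta-xA_t/\rho$ satisfies $\|\theta'\|_2^2\le\|\theta\|_2^2-x^2/\rho$. Apply Hoeffding's lemma to $\chi_t$, and then the induction hypothesis to $\theta'$. Averaging over $A_t$ gives
\[
\EE[e^{\langle\theta,y_t\rangle}]\le e^{2\rho\|\theta\|_2^2}\,e^{-\gamma\EE[x]}\,\EE\big[e^{\gamma x-2x^2+x^2/8}\big].
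\]
Since $e^{r-r^2}\le1+r$ for $|r|\le1/2$, the last expectation is at most $1+\gamma\EE[x]\le e^{\gamma\EE[x]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Condition on $(V_t,A_t)=(v,a)$, and let $R=\langle a,y_{t-1}\rangle/\rho$ and $\alpha=20\ln k/\delta$. Proposition~\ref{prop:mgf} with $\theta=\pm\delta a/(8d)$ gives $\EE[e^{\pm\alpha R}]\le k^5$. The interval $[\gamma-\delta/2,\gamma+\delta/2]$ lies in $[0,1]$, so
\begin{equation}\label{eq:clip}
\EE\big[|q_t-\bar q_t|\bigm|V_t,A_t\big]\le\EE[(|R|-\delta/2)_+]\le\frac1\alpha\EE\big[e^{\alpha(|R|-\delta/2)}\big]\le k^{-5}.
\end{equation}
As $\EE[R]=0$, the conditional probability of $\chi_t=1$ is at least $\gamma-k^{-5}$.

It remains to bound the probability that $A_t$ does not fit. For an item $i$, let $E_i=\sum_{s<t}A_{si}|q_s-\bar q_s|$. By~\eqref{eq:update}, the amount of $i$ used before step $t$ is at most
\[
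\sum_{s<t}\chi_sA_{si}\le y_{t-1,i}+(1-w/k)k_i+E_i.
\]
If $y_{t-1,i}\le u$ and $E_i\le k_i/k$, this is at most $k_i-1$. Proposition~\ref{prop:mgf} applies to $\theta=ue_i/(4\rho)$ and gives $\PP[y_{t-1,i}>u]\le e^{-u^2/(8\rho)}=k^{-4}$. By~\eqref{eq:clip}, $\EE[E_i]\le2k_ik^{-5}$, and so $\PP[E_i>k_i/k]\le2k^{-4}$. These events are independent of offer $t$. A union bound over the at most $d\le k^2$ items of $A_t$ shows that it fails to fit with probability at most $3k^{-2}$.

Including the initial thinning, each offer is accepted with conditional probability at least $(1-w/k)(\gamma-4k^{-2})\ge(1-w/k-8k^{-2})\gamma$. This implies the stated bound.
\end{proof}

\section{Competition Complexity Characterization and Lower Bounds}\label{sec:lower}

We now show that Theorem~\ref{thm:upper} has the right order, even against the prophet and for single-minded buyers.

\begin{theorem}\label{thm:main}
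There is an absolute constant $c>0$ such that, for all $2\le d\le k$, the following hold.
\begin{enumerate}[label=\normalfont(\alph*)]
\item For $\delta\in(0,1]$, we have $c\min\{\sqrt d/(\delta k),\,1/\sqrt k\}\le L_{k,d}(1+\delta)\le120\Lambda/(\delta k)$.
\item For every $\beta\ge1$, we have $L_{k,d}(\beta)\ge c\sqrt d/(\beta^2k)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For fixed $d\ge2$, $L_{k,d}(1+\delta)=\Theta(\min\{1/\sqrt k,1/(\delta k)\})$, uniformly over $k\ge d$ and $\delta\in(0,1]$. For all $2\le d\le k$ and $120\Lambda/k\le\varepsilon<c/\sqrt k$,
\[
1+\frac{c\sqrt d}{\varepsilon k}\le\beta_{k,d}(\varepsilon)\le1+\frac{120\Lambda}{\varepsilon k}.
\]
\end{corollary}
\begin{proof}
Both claims follow from Theorem~\ref{thm:main}(a) and the monotonicity of $L_{k,d}$, once we show that $L_{k,d}(1)=O(d/\sqrt k)$. Generate offers from $n$ buyers as in Proposition~\ref{prop:offers}, keeping all of them. For any $\delta'\in(0,1]$, they form an offer system with parameter $\delta'$ and target $\OPT_n(I)/(1+\delta')$. Theorem~\ref{thm:upper} with $\delta'=1/\sqrt k$ gives $L_{k,d}(1)\le(1+120d)/\sqrt k$.
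\end{proof}

\paragraph{The instances.} Let $h$ be the largest power of two with $2h\le d$, and let $H$ be an $h\times h$ Hadamard matrix. There are $2h$ items $(i,\pm1)$, $i\in[h]$, each with supply $k$. For $j\in[h]$, let $B_j^\pm=\{(i,\pm H_{ij}):i\in[h]\}$. The bundles $B_j^+$ and $B_j^-$ partition the items. Put $\Gamma=1/(2\sqrt h)$. Given parameters $\lambda,\varphi,b$ and a large $n$, each buyer has one of the following types, and is null with the remaining probability.
\begin{itemize}
\item \emph{Full:} she wants all the items, at value $1$. This has probability $1/2$.
\item \emph{Premium $(j,\pm)$:} she wants $B_j^\pm$, at value $1/2+b\Gamma$. Each such type has probability $\lambda/n$.
\item \emph{Plain $(j,\pm)$:} she wants $B_j^\pm$, at value $1/2$. Each such type has probability $\varphi/n$.
\end{itemize}
For an allocation, let $P_j$ be the number of premium buyers served in group $j$. Let $x_j$ be the number of bundles $B_j^+$ sold minus the number of bundles $B_j^-$ sold.

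\begin{proposition}\label{prop:hadamard}
Every feasible allocation has value at most $k+\Gamma\sum_j(bP_j-|x_j|)$.
\end{proposition}
\begin{proof}
Let $N$ be the number of full buyers served plus half the number of other buyers served. The value is $N+b\Gamma\sum_jP_j$. The load on item $(i,\pm1)$ is $N\pm(Hx)_i/2$, so $N\le k-\|Hx\|_\infty/2$. Finally,
\[
\|Hx\|_\infty\ge\|Hx\|_2/\sqrt h=\|x\|_2\ge\|x\|_1/\sqrt h.\qedhere
\]
\end{proof}

The prophet will serve at most $k$ \emph{pairs}, each made of a $(j,+)$ buyer and a $(j,-)$ buyer, and sell the remaining stock to full buyers. At least $k$ full buyers arrive with probability tending to one. This strategy therefore earns $k+b\Gamma\sum_j\EE[P_j]-o(1)$, where $o(1)$ refers to $n\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $b=1/2$, $\varphi=0$ and $\lambda=1/(6\beta)$. Fix an online algorithm and a group $j$. Let $N^\uparrow$ count the sales that increase $|x_j|$, and let $N^\downarrow$ count those that decrease it. Then
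\[
P_j/2-|x_j|=(3N^\downarrow-N^\uparrow)/2.
\]
Each decreasing sale can be matched with a distinct earlier increasing sale of the opposite sign. After any sale, the expected number of later buyers of the opposite type is at most $\lceil\beta n\rceil\lambda/n\le1/3$. Hence $\EE[N^\downarrow]\le\EE[N^\uparrow]/3$, and Proposition~\ref{prop:hadamard} gives $\DP_{\lceil\beta n\rceil}\le k$.

The prophet serves one pair in each group where both signs appear; there are at most $h\le k$ such groups. For each group, this has probability tending to $(1-e^{-\lambda})^2>\lambda^2/2$. So for large $n$,
\[
\OPT_n\ge k+\Gamma h\lambda^2/2=k+\sqrt h/(144\beta^2).
\]
The relative loss is at least $\sqrt h/(288\beta^2k)$, and $h>d/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, take
\[
b=1,\qquad\sqrt\lambda=\min\Big\{\frac{2^{-13}}\delta,\sqrt{\frac k{4h}}\Big\},\qquad\varphi=64\sqrt\lambda.
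\]
If $\sqrt\lambda<2^{15}$, then $\min\{\sqrt h/\delta,\sqrt k\}\le2^{28}\sqrt h$, and part (b) suffices. So assume that $\sqrt\lambda\ge2^{15}$.

We use two elementary facts. First, $(r-s)_+\le\min\{r^2/(4s),\,r^4/s^3\}$ for $s>0$. Second, let $\xi$ be a sum of independent symmetric $\{-1,0,1\}$-valued variables, with variance $\tau^2\ge1$. Then $\EE[\xi^4]\le\tau^2+3\tau^4\le4\tau^4$, and H\"older's inequality gives $\EE|\xi|\ge\tau^3/\EE[\xi^4]^{1/2}\ge\tau/2$.

In either market, fix a group $j$. Let $M^\pm$ count its premium arrivals, and let $\Delta=M^+-M^-$.

\emph{The online algorithm.} Let $f$ be the contribution of the plain buyers to $x_j$. Each rejected premium buyer lowers $P_j$ by one and changes $x_j$ by one. Therefore
\[
P_j-|x_j|\le M^++M^--|\Delta+f|.
\]
Consider the last $\lceil\theta n\rceil$ buyers, with $\theta=2^{-17}$. Write $\Delta+f=\zeta+\xi+f'$, where $\xi$ and $f'$ are their contributions to $\Delta$ and $f$. The variable $\xi$ is symmetric and independent of $\zeta$, so
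\[
\EE|\zeta+\xi|\ge\EE|\xi|\ge\sqrt{2\lambda\theta}/2=2^{-9}\sqrt\lambda.
\]
Also, $|f'|$ is at most the number of plain arrivals of group $j$ among these buyers. This number has mean $2\varphi\theta+o(1)=2^{-10}\sqrt\lambda+o(1)$. By Proposition~\ref{prop:hadamard},
\begin{equation}\label{eq:online}
\DP_{\lceil(1+\delta)n\rceil}\le k+\Gamma h\big(2\lambda+2\delta\lambda-2^{-10}\sqrt\lambda\big)+o(1).
\end{equation}

\emph{The prophet.} In each group, pair premium buyers of opposite signs. Pair as many as possible of the remaining $|\Delta|$ with plain buyers. If $Q^\pm$ count the plain arrivals, the number of unpaired premium buyers is at most
\[
(|\Delta|-\varphi/2)_++(\varphi/2-Q^+)_++(\varphi/2-Q^-)_+.
\]
The first term has mean at most $4(2\lambda)^2/(\varphi/2)^3=2^{-11}\sqrt\lambda$. Each of the other two has mean at most $\mathrm{Var}(Q^\pm)/(2\varphi)\le1/2$.

If there are more than $k$ pairs in total, drop the excess. The number of pairs is at most the total number $M$ of premium arrivals, and $\mathrm{Var}(M)\le\EE[M]=2h\lambda\le k/2$. So $\EE[(M-k)_+]\le1/4$, and at most $1/2$ of a premium buyer is dropped in expectation. For large $n$, we obtain
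\begin{equation}\label{eq:offline}
\OPT_n\ge k+\Gamma h\big(2\lambda-2^{-11}\sqrt\lambda-7/4\big).
\end{equation}

We have $2\delta\lambda\le2^{-12}\sqrt\lambda$ and $2\le2^{-13}\sqrt\lambda$. Hence, for large $n$, the bounds~\eqref{eq:online} and~\eqref{eq:offline} differ by at least $2^{-13}\Gamma h\sqrt\lambda=2^{-14}\sqrt{h\lambda}$. Proposition~\ref{prop:hadamard} also gives $\OPT_n\le k+2\Gamma h\lambda\le2k$. The relative loss is thus at least
\[
2^{-15}\sqrt{h\lambda}/k=2^{-15}\min\{2^{-13}\sqrt h/\delta,\ \sqrt k/2\}/k.\qedhere
\]
\end{proof}

\subsection{Static Prices}

Call a policy for single-minded buyers \emph{static} if it serves each buyer whose bundle is in stock with a probability that depends only on her type. This includes fixed item or bundle prices with random tie-breaking, and it is the analogue of a single threshold.

\begin{theorem}\label{thm:static}
There is a constant $c>0$ such that, for all large $k$, some instance with three items and $d=2$ has the following property. For all large $n$ and for every number $m$ of buyers, every static policy earns at most $(1-c/\sqrt k)\OPT_n$.
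\end{theorem}
\begin{proof}
Each item has supply $k$, and each buyer wants a uniformly random pair of items at value $1$. For large $n$, the prophet earns at least $3k/2-2$.

Fix a static policy, and call a buyer \emph{willing} if she would be served were her pair in stock. Let $x_e$ be the sales of pair $e$, let $\ell_i$ be the leftover of item $i$, and let $\ell=\ell_1+\ell_2+\ell_3$. The value is $(3k-\ell)/2$. Since $x_{12}-k/2=(\ell_3-\ell_1-\ell_2)/2$, and similarly for the other pairs, we have $|x_e-k/2|\le\ell/2$ for every $e$.

If no item sells out, then $x_{12}$ equals the number of willing buyers of that pair. This number is $\mathrm{Binomial}(m,q)$ with $q\le1/3$. Otherwise, let $i$ be a first item to sell out, and let $e_i$ be a pair containing $i$, fixed in advance. Then $x_{e_i}$ equals the number of buyers of $e_i$ among the first $k$ willing buyers who want $i$. On an infinite sequence of buyers, this number is $\mathrm{Binomial}(k,q_i)$ for some $q_i$. Thus $\ell\le s$ forces one of at most four binomial variables to lie within $s/2$ of $k/2$.

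Each of these variables takes any given value in $[k/4,3k/4]$ with probability $O(1/\sqrt k)$. If its variance is at least $k/16$, this is the usual bound on the atoms of a binomial law. Otherwise its mean lies outside $[k/8,7k/8]$, and Chebyshev's inequality gives the bound $4/k$. For $s=c'\sqrt k$ with $c'$ small and $k$ large, we conclude that $\PP[\ell\le s]\le1/2$. The expected value of the policy is then at most $3k/2-s/4$.
\end{proof}

\section{Final Remarks}

For bundles of any fixed size $d\ge2$, we have determined how the optimal loss depends on supply and competition. Below the loss $1/\sqrt k$, and until the number of buyers doubles, the product of the loss and the fraction of extra buyers is of order $1/k$.

Theorem~\ref{thm:explicit} also has a consequence for revenue. Fix the arrival order and generate the offers from any Bayesian incentive-compatible auction for $n$ buyers, with payments in the role of values. By rejecting some further offers, the seller can make every conditional acceptance probability equal to the bound in the theorem. If only accepted offers are charged, each buyer's interim utility is scaled by a constant that does not depend on her report. The result is a sequential mechanism for $\lceil(1+\delta)n\rceil$ buyers. It is Bayesian incentive compatible when buyers do not observe the history, and it earns a $1-O(\sqrt d\ln k/(\delta k))$ fraction of the auction's revenue.

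Several questions remain open. When $d$ grows, the bounds $\sqrt d/(\delta k)$ and $\Lambda/(\delta k)$ differ by a factor $\min\{\sqrt d,\sqrt{\ln k}\}$. We expect the lower bound to be the truth, in analogy with the Beck--Fiala bound of~\cite{GFL}. We have not optimized the constants, and we have not determined the dependence on $\beta$ for large $\beta$. Finally, Theorems~\ref{thm:upper} and~\ref{thm:static} describe the two extremes of adaptivity. It would be interesting to know how many price changes are needed to reach the loss $1/k$.

\end{document}
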